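# Connectors with polynomial guards: Petri net reachability beyond linear arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stateless connectors and unbounded buffers, composed in series and in parallel, yield exactly the P/T nets with boundaries, so reachability is decidable for every system built from them. Decidability is lost once connectors can check arbitrary linear equations or inequalities on the contents of the buffers. We study connectors that check a *disequality* $p(x)\neq0$, where $p$ is any integer polynomial in any number of buffers. We prove that: i) reachability remains decidable and is Ackermann-complete, as for ordinary nets; ii) non-reachability is always witnessed by an inductive invariant in Presburger arithmetic, although the guards are non-linear; iii) guards produce reachability sets that no Petri net has; and iv) it is decidable whether two points of $\mathbb Z^d$ are joined by a walk with prescribed steps that avoids the zeros of a given polynomial, although it is undecidable whether there is any zero to avoid.

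## 1. Introduction

In a component-based system, coordination is the task of *connectors*. A useful algebra of connectors should express many forms of coordination, and the systems built with it should remain open to analysis.

Bruni, Melgratti, Montanari and Sobociński [BMMS13] showed that a few stateless connectors, together with unbounded buffers, generate exactly the Place/Transition (P/T) nets with boundaries. Their *P/T calculus* thereby inherits the central algorithmic theorem on Petri nets, the decidability of reachability [May84, Kos82, Lam92]. It is natural to ask which further stateful connectors can be admitted without losing that theorem.

The obvious candidates fail. Connectors that check $x=0$, $x=y$ or $x\le y$ allow one to simulate counter machines. A single check of a polynomial equation already encodes Hilbert's tenth problem. The known decidable extensions with zero tests restrict how the tests are used, for instance by requiring them to be nested [Rei08]. Such restrictions are not preserved by parallel composition.

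We show that the remaining comparison, $\neq$, can be admitted without restriction. Transitions may carry guards such as
$$x\neq y,\qquad xy\neq z,\qquad x^3+y^3\neq z^3+33,\qquad \det(x_{ij})\neq0,$$
in any number and on any places. Reachability stays decidable and stays in the same complexity class (Theorem 7.1). Moreover, linear arithmetic always suffices to explain why a marking cannot be reached (Theorem 7.3).

The result also has a form that does not mention nets. Given a polynomial $p$, a finite set of steps and two points of $\mathbb Z^d$, one can decide whether some walk between the points avoids the zeros of $p$ (Corollary 7.4). Petri net reachability is the case where $p$ is a product of factors $x_i+c$ that fence off the positive orthant.

**Origin of the work.** The overall strategy is the decomposition method of Mayr, Kosaraju and Lambert. The use of cycle spaces to measure progress is due to Leroux and Schmitz [LS19]. The bound on chains of varieties in Lemma 5.3 adapts an argument of Novikov and Yakovenko [NY99], used for automata in [BDSW17]. Lemma 6.1 is a weak form of a theorem of Pila [Pil95]; we include a proof to make its constant effective. The back-and-forth construction of invariants is Leroux's [Ler10].

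**Roadmap.** The classical proofs rest on monotonicity: a firing sequence remains possible when tokens are added. Guards destroy this property, and a cycle that fires once need not fire twice. Three ideas take its place.

- *Linear factors* of guards define walls. Each family of parallel walls can either be crossed in both directions, or divides every run into two phases.
- *Non-linear factors* have so few integer zeros that a random segment is unlikely to come near one, except close to its ends. We never need to know where these zeros are.
- If runs cannot get clear of the zeros near their ends, they are trapped in a proper algebraic set. Its irreducible components form a finite graph with smaller cycle spaces, to which the method is applied again.

**Structure of the paper.** Section 2 fixes notation. Section 3 introduces guarded connectors and translates them to counter systems. Section 4 defines schemes, which describe sets of runs, and Section 5 shows how to refine them. Section 6 extracts a run from a scheme that needs no further refinement. Section 7 proves the main theorems. Sections 8 and 9 discuss related work and open questions. Three auxiliary proofs are given in the appendices.

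## 2. Background

We write $|x|$ for the maximum norm on $\mathbb R^d$, and $\|\ell\|$ for the sum of the absolute values of the coefficients of a linear form $\ell$. Affine spaces are defined over $\mathbb Q$. Cubes are axis-parallel. For a polynomial $p$ and a set $S$, "$p\not\equiv0$ on $S$" means that $p$ is non-zero at some point of $S$. On an affine space this property is preserved by products.

A *linear set* has the form $b+\mathbb Nv_1+\dots+\mathbb Nv_k$, with integer vectors $b$ and $v_i$. The $v_i$ are its *periods*. We use four standard facts.

**(F1)** The Presburger sets are effectively the finite unions of linear sets [GS66]. In a finite graph labelled by integer vectors, the sums of labels along the paths between two given nodes effectively form a Presburger set (Parikh's theorem).

**(F2)** A non-zero polynomial of degree $D$ vanishes on at most a fraction $D/M$ of a product of sets of size $M$ (the Schwartz–Zippel lemma). Hence a polynomial that vanishes on a linear set vanishes on its affine hull.

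**(F3)** Let the degree of a complex algebraic set be the sum of the degrees of its irreducible components. Then $\deg(W\cap W')\le\deg W\cdot\deg W'$. A subset of $\mathbb C^n$ defined by polynomials of degree at most $D$, with $D\geq 1$, has degree at most $D^n$ [Hei83].

**(F4)** The zero set in $\mathbb R^k$ of a polynomial of degree at most $D$, with $k,D\geq 1$, has at most $D(2D-1)^{k-1}$ connected components [Mil64].

Throughout, *effective* means computable in time bounded by a primitive recursive function of the size of the input, the dimension included. The operations of (F1), linear algebra, the computation of facets of cones and the factorisation of polynomials over $\mathbb Q$ are effective. *Ackermann-complete* means complete for the class $\mathbf F_\omega$ of [Sch16] under primitive recursive reductions.

### 2.1. The P/T calculus

We recall the strong semantics of the P/T calculus [BMMS13]. A term of sort $(k,l)$ has $k$ wires on its left and $l$ on its right. Terms are built from basic connectors by composition in series ($;$) and in parallel ($\otimes$).

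A step assigns a natural number to each wire, subject to a constraint at each basic connector. A stateless connector imposes homogeneous linear equations on its wires, such as $a=b=c$ for synchronisation and $a=b+c$ for choice. A buffer holding $n$ tokens may receive $h$ tokens and release $k\le n$ tokens, after which it holds $n+h-k$.

## 3. Guarded connectors

**Definition 3.1 (Guarded store).** For $p\in\mathbb Z[x_1,\dots,x_k]$ and $n\in\mathbb N^k$, the *guarded store* $\langle p\rangle_n$ has sort $(k+1,k)$ and the rule
$$\frac{\alpha,\beta\in\mathbb N^k\qquad c\in\mathbb N\qquad\beta\le n\qquad c=0\ \text{ or }\ p(n)\neq0}{\langle p\rangle_n\xrightarrow[\ \beta\ ]{\ \alpha\,c\ }\langle p\rangle_{n+\alpha-\beta}}.$$
The *guarded P/T calculus* is the P/T calculus with all guarded stores added.

A guarded store is thus a bank of $k$ buffers with a *control wire*, which can be used only while the guard holds. For the analysis, a sequential model over the integers is more convenient.

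**Definition 3.2 (Guarded system).** A *guarded system* $G$ of dimension $d$ has a finite set $Q$ of states and a finite set of transitions $t=(q,p_t,\delta_t,q')$. Here $p_t\in\mathbb Z[x_1,\dots,x_d]$ is the *guard* and $\delta_t\in\mathbb Z^d$ is the *effect*. Configurations are the elements of $Q\times\mathbb Z^d$, and
$$(q,x)\to(q',x+\delta_t)\qquad\text{whenever }p_t(x)\neq0 .$$

The effect $\delta_\pi$ of a path $\pi=t_1\cdots t_m$ is the sum of the effects of its transitions. Its guard is $p_\pi(x)=\prod_ip_{t_i}(x+\delta_{t_1\cdots t_{i-1}})$. The path fires from $x$, giving a *run*, exactly when $p_\pi(x)\neq0$.

**Example 3.3.** Products and sums of squares express conjunctions and disjunctions of guards. One can therefore test that several counters are pairwise distinct, that a matrix of counters has at least a given rank, or that $|p(x)|>c$. A counter $x_i$ stays non-negative if it is decreased only in unit steps guarded by $x_i\neq0$. So guarded systems include Petri nets and vector addition systems with states.

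**Proposition 3.4.** Reachability between terms of the guarded P/T calculus reduces effectively to reachability between Presburger sets of configurations of a guarded system.

*Proof.* The equations imposed by the stateless connectors of a term define a monoid of assignments to its wires. By Dickson's lemma this monoid has finitely many generators, and they can be computed effectively.

Represent the marking as $x+x'$, where $x$ and $x'$ are vectors of non-negative counters. Simulate a step in three phases.

1. Move any number of tokens from $x'$ to $x$.
2. Choose a set of stores and test their guards at $x+x'$.
3. Any number of times, choose a generator that is zero on the control wires of all other stores. Subtract its outflows from $x$ and add its inflows to $x'$.

The total outflow in the third phase is at most the marking at the start of the round. Hence every round is a step of the term. Conversely, every step is simulated by a round that empties $x'$ in the first phase. ∎

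**Proposition 3.5.** Some one-state guarded system has a reachability set, contained in $\mathbb N^2$, that is not the reachability set of any Petri net.

*Proof.* Take the effects $(1,0)$, $(0,1)$ and $(0,2)$, each guarded so that its target is off the parabola $y=x^2+1$. From the origin one reaches exactly the points of $\mathbb N^2$ off the parabola, by moving first right and then up. The complement of this set is infinite and contains no infinite linear set. For a Petri net, an infinite complement of the reachability set always contains an infinite linear set [GRE23]. ∎

**Remark 3.6.** Several neighbouring problems are undecidable. Guards $p=0$, $p\ge0$ or $p>0$ give counter machines already for linear $p$ [Min67]. Reaching the zero set of a polynomial is undecidable by Matiyasevich's theorem [Mat93]. So is reaching a deadlock: guess $x$, then enter a state whose only transition is a loop with guard $p$.

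## 4. Schemes

For a strongly connected guarded system, let $\Lambda$, $C$ and $V$ be the group, the convex cone and the real vector space generated by the effects of its cycles. We call $V$ the *cycle space*.

Simple cycles suffice as generators, so $C$ is a rational polyhedral cone. We fix finitely many integer linear forms $\mu$, the *facet forms*, none of them identically zero on $V$, such that
$$C=\{w\in V:\mu(w)\ge0\text{ for all facet forms }\mu\}.$$
There are none if $C=V$. Every path consists of cycles and at most $|Q|$ further transitions. Therefore
$$\mu(\delta_\pi)\ge-|Q|\max_t|\mu(\delta_t)|\qquad\text{for every path }\pi.\tag{1}$$

**Definition 4.1 (Component).** A *component* consists of a strongly connected guarded system, two states $q_{\rm in}$ and $q_{\rm out}$, and an affine space $A\subseteq\mathbb R^d$, its *ambient space*. We require that $A+V=A$, and that every transition has $\delta_t\in\Lambda$ and $p_t\not\equiv0$ on $A$.

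### 4.1. Walls

Restrict the guards of a component to $A$ and factor them into irreducibles over $\mathbb Q$. Factors of degree at least two are called *curved*. The zero set of a factor of degree one is a hyperplane of $A$, called a *wall*.

Consider the walls that are not invariant under translation by $V$. For each parallel class of such walls, fix an integer linear form $\ell$ whose level sets in $A$ are the hyperplanes parallel to them. These are the *wall forms*. Each has $\ell(\Lambda)\neq0$. Let $K_\ell$ be the least integer bounding $|\ell|$ on the walls of its class, and put
$$\Delta_\ell=\max_t|\ell(\delta_t)|,\qquad K^*_\ell=K_\ell+2|Q|\Delta_\ell .$$

An *$\ell$-run* is a run of the following system with a single integer value. Transition $t$ adds $\ell(\delta_t)$ to the value, and it is enabled at value $h$ if $p_t\not\equiv0$ on $A\cap\{\ell=h\}$. Every run inside $A$ projects to an $\ell$-run. All transitions are enabled when $|h|>K_\ell$. The values of an $\ell$-run lie in one class of the finite group $\mathbb Z/\ell(\Lambda)$.

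A *descent* is an $\ell$-run from a value above $K^*_\ell$ to a value below $-K^*_\ell$. An *ascent* goes the other way.

**Lemma 4.2.** One can effectively decide whether a given class contains a descent. If it does, then for every $h$ one can effectively find an $\ell$-run in that class, from $q_{\rm in}$ to $q_{\rm in}$, that starts above $h$ and ends below $-h$. The same holds symmetrically for ascents.

*Proof.* A shortest descent has all its values of absolute value at most $K^*_\ell+\Delta_\ell$, so a finite search decides existence.

A descent loses more than $|Q|\Delta_\ell$, so some simple cycle $\sigma$ has $\ell(\delta_\sigma)<0$. Extend the descent at each end by a path $\alpha\sigma^k\beta$, where $\alpha$ and $\beta$ are connecting paths of length at most $|Q|$. Every prefix and every suffix of such a path increases $\ell$ by at most $2|Q|\Delta_\ell$. Hence the values added in front exceed $K_\ell$, and those added at the end are below $-K_\ell$. The extension is therefore an $\ell$-run, and it suffices to take $k\ge h$. ∎

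**Definition 4.3 (Orientation).** An *orientation* of a component gives each wall form $\ell$, possibly after replacing it by $-\ell$, one of two types.

- It is *free*, with a class $\chi\in\mathbb Z/\ell(\Lambda)$ that contains both an ascent and a descent.
- It is *bounded*, with an integer $\theta$ such that no step of an $\ell$-run has exactly one of its two values $\ge\theta$.

### 4.2. Schemes and their solutions

**Definition 4.4 (Scheme).** A *scheme* consists of a linear set $\Phi\subseteq\mathbb Z^N$, a polynomial $g$ in $N$ variables, and a finite family of components, some of which may be oriented. Each component comes with two integer affine maps $x,y:\mathbb Z^N\to\mathbb Z^d$. For each component we require the following at every point of $\Phi$:

- $x\in A$, and $y-x$ is the effect of a path from $q_{\rm in}$ to $q_{\rm out}$;
- if the component is oriented, then $\ell(x)\in\chi$ for each free form, and $\ell(x),\ell(y)\ge\theta$ for each bounded form.

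A point of $\Phi$ is a *solution* if $g\neq0$ there and every component has a run from $(q_{\rm in},x)$ to $(q_{\rm out},y)$.

A finite family of schemes *describes* a set $S\subseteq\Phi$ if the following holds. The linear set of each member lies in some $\mathbb Z^{N'}$ with $N'\ge N$ and projects into $\Phi$, and $S$ is the set of projections of the solutions of the members.

The requirements in Definition 4.4 are Presburger conditions. So whenever we add coordinates and Presburger constraints, we tacitly impose these requirements too, and split the result into linear sets by (F1).

**Lemma 4.5.** Consider a scheme, a guarded system $G$ with states $q$ and $q'$, and an affine space $A$ invariant under the effects of $G$. Let $x,y$ be integer affine maps with $x(\Phi)\subseteq A$. The solutions at which $G$ has a run from $(q,x)$ to $(q',y)$ are effectively described by finitely many schemes.

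Each of these consists of the old components and some new ones. Every new component has ambient space $A$, and its cycle space is contained in that of a strongly connected part of $G$.

*Proof.* Delete the transitions whose guards vanish on $A$, since they never fire there. A run passes through a sequence of distinct strongly connected parts, joined by single transitions. Enumerate the possible sequences. For each, add coordinates for the vectors at which the parts are entered and left. The effects of the joining transitions become linear equations, and their guards become factors of $g$.

It remains to place the effects in $\Lambda$. In each part choose paths $\alpha_s$ from the entry state to every state $s$, and subtract $\delta_{\alpha_s}$ from the counters in state $s$. This preserves $A$ and translates the guards. A transition $t$ from $s$ to $s'$ now has effect $\delta_{\alpha_s}+\delta_t-\delta_{\alpha_{s'}}$. Appending a common return path to $\alpha_st$ and $\alpha_{s'}$ shows that this is a difference of two cycle effects. ∎

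## 5. Refining schemes

The *rank* of a component is $2(\dim A+\dim V)$, plus one if it is not oriented. A *refinement* of a scheme is a finite, possibly empty, family that describes its solutions, and in each member of which one component has been replaced by finitely many components of smaller rank.

For a component of a scheme, let $E^-$ and $E^+$ be the affine hulls of $x(\Phi)$ and $y(\Phi)$.

**Definition 5.1 (Regular and perfect schemes).** A scheme is *regular* if

- **(S1)** $g\not\equiv0$ on $\Phi$,

and every component satisfies the following:

- **(S2)** $E^-+V=A$, or equivalently $E^++V=A$;
- **(S3)** $\mu(y-x)$ is non-constant on $\Phi$ for every facet form $\mu$;
- **(S4)** it is oriented.

Let $f\not\equiv0$ on $A$. The component is *$f$-pumpable* if there are a cycle $\pi$ at $q_{\rm in}$ and a path $\pi'$ from $q_{\rm in}$ to $q_{\rm out}$, both possibly empty, such that
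$$p_\pi(x)\,f(x+\delta_\pi)\not\equiv0\ \text{ on }E^-,\qquad p_{\pi'}(y-\delta_{\pi'})\,f(y-\delta_{\pi'})\not\equiv0\ \text{ on }E^+.\tag{2}$$
A regular scheme is *perfect* if each component is $f$-pumpable for every such $f$.

A *cover* of $G$ is a guarded system whose states and transitions are copies of those of $G$, compatibly with sources and targets. Runs of a cover project to runs of $G$.

**Lemma 5.2.** Regularity can be tested effectively, and a scheme that is not regular effectively has a refinement.

*Proof.* The tests are linear algebra and polynomial identity checks. If (S1) fails there is no solution, and we take the empty family. If (S2) fails, remove the component and reinsert its system by Lemma 4.5, with the smaller ambient space $E^-+V$.

Suppose (S3) fails, so that $\mu(y-x)$ has a constant value $c$. Apply (1) to the prefixes and suffixes of a path $\pi$ with $\mu(\delta_\pi)=c$. The value of $\mu$ on the effect of every prefix then lies in an effective finite interval. Record this value in the state. We obtain a cover to which all runs of solutions lift, and whose cycle effects lie in $V\cap\ker\mu\neq V$. Lemma 4.5 gives the refinement.

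Suppose (S4) fails. Enumerate the choices of a class $\chi$ of $\ell(x)$ for each wall form $\ell$. Declare $\ell$ free if $\chi$ contains an ascent and a descent.

If $\chi$ contains no descent, cut any given run at the first time that $\ell>K^*_\ell$. No cut is needed if this happens at the start or never. We have $\ell\le K^*_\ell+\Delta_\ell$ up to the cut, and $\ell\ge-K^*_\ell$ from then on. If there is no ascent, argue in the same way with $-\ell$.

Each form that is not free thus needs at most one cut. On each resulting piece, each such form satisfies $\ell\ge\theta$ throughout or $-\ell\ge\theta$ throughout, where $\theta=-K^*_\ell-\Delta_\ell$.

Enumerate the number of pieces, the states at the cuts and the signs. Replace the component by one copy for each piece, with new coordinates for the vectors at the cuts. In a copy where $\ell\ge\theta$ is required, multiply $p_t$ by $\ell-h$ for each of the finitely many integers $h$ such that exactly one of $h$ and $h+\ell(\delta_t)$ is at least $\theta$.

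This makes $\ell$ bounded, and it does not obstruct the piece. It creates no new parallel class of walls, and it leaves the walls and the $\ell'$-runs of every other form $\ell'$ unchanged. The copies are therefore oriented, and have smaller rank. Conversely, runs of the copies concatenate to a run of the original component. ∎

We turn to pumpability. Fix a component and $f\not\equiv0$ on $A$. Let $A_{\mathbb C}$ be the complexification of $A$. Define $W^k_q\subseteq A_{\mathbb C}$ as the set of common zeros of the polynomials $p_\pi(x)f(x+\delta_\pi)$, where $\pi$ ranges over the paths of length at most $k$ from $q$ to $q_{\rm in}$. Put $W_q=\bigcap_kW^k_q$.

**Lemma 5.3.** One can effectively find a number $k$ such that $W_q=W^k_q$ for all $q$, and a bound on the number of irreducible components of the sets $W_q$.

*Proof.* See Appendix A. ∎

**Lemma 5.4.** For a component of a regular scheme, $f$-pumpability can be tested effectively. If it fails, the scheme effectively has a refinement.

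*Proof.* The first condition of (2) fails for every $\pi$ exactly when $E^-\subseteq W_{q_{\rm in}}$. By Lemma 5.3 this can be tested on paths of bounded length. Suppose the inclusion holds.

Each $W_q$ is a proper subset of $A_{\mathbb C}$. Indeed, some path leads from $q$ to $q_{\rm in}$, and its polynomial is a product of translates of guards and of $f$, none of which vanishes identically on $A$.

We build a cover whose states are the pairs $(q,Z)$, with $Z$ an irreducible component of $W_q$. Let $t$ lead from $q$ to $q'$, with $p_t\not\equiv0$ on $Z$. For every path $\pi$ from $q'$ to $q_{\rm in}$, the polynomial of $t\pi$ vanishes on $Z$. By irreducibility, the polynomial of $\pi$ vanishes on $Z+\delta_t$. So $Z+\delta_t$ lies in some irreducible component $Z'$ of $W_{q'}$. Add a copy of $t$ from $(q,Z)$ to $(q',Z')$.

Choose an irreducible component $Z_0\supseteq E^-$ of $W_{q_{\rm in}}$, and keep only the states reachable from $(q_{\rm in},Z_0)$ in this graph. Every run that starts at $q_{\rm in}$ in $E^-$ lifts to the cover: by induction, its current vector lies in the current set $Z$.

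Let $V'$ be the cycle space of the strongly connected part containing $(q,Z)$. A cycle at $(q,Z)$ with effect $w$ gives $Z+\mathbb Nw\subseteq Z$, and hence $Z+\mathbb Cw\subseteq Z$. So $Z$ is invariant under the complex span of $V'$. Following a path from $(q_{\rm in},Z_0)$ shows also that $Z$ contains a translate of $E^-$ by a vector of $V$. If $V'=V$, then (S2) gives $Z=A_{\mathbb C}$, a contradiction. Thus every cycle space of the cover is a proper subspace of $V$.

We need not compute the sets $Z$. Enumerate all covers within the size bound of Lemma 5.3 whose cycle spaces are proper subspaces of $V$, together with all choices of copies of $q_{\rm in}$ and $q_{\rm out}$. Apply Lemma 4.5 to each. No cover adds solutions, and the one constructed above retains all of them.

For the second condition of (2), reverse the system by replacing $(q,p(x),\delta,q')$ with $(q',p(x-\delta),-\delta,q)$. The same argument then applies, starting from $q_{\rm out}$ and $E^+$. ∎

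**Corollary 5.5.** The solutions of every scheme are described by finitely many perfect schemes.

*Proof.* A scheme that is not perfect has a refinement, by Lemma 5.2 or Lemma 5.4. Refinement decreases the multiset of ranks, so the resulting finitely branching tree is finite. ∎

## 6. Translating schemes to runs

We now show that a regular scheme has a solution as soon as each component is pumpable for one polynomial that can be computed in advance. The first ingredient says that curved factors have few integer zeros.

**Lemma 6.1.** Let $p$ be a polynomial of degree $D\ge2$ in $n$ variables, irreducible over $\mathbb Q$. Every cube of side $s\ge1$ contains at most $c\,s^{\,n-1-1/(n+1)}$ integer zeros of $p$, where $c$ depends effectively on $n$ and $D$ alone.

*Proof.* See Appendix B. ∎

Fix an oriented component with $V\neq0$. For rational $\varepsilon>0$ put
$$C_\varepsilon=\{w\in V:\mu(w)\ge\varepsilon|w|\text{ for all facet forms }\mu\}.$$
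If the guards are ignored, any long segment with direction in $C_\varepsilon$ can be followed closely.

**Lemma 6.2.** There is an effective $R_1$ with the following property. Every $w\in\Lambda\cap C_\varepsilon$ with $|w|\ge R_1$ is the effect of a cycle at $q_{\rm in}$ all of whose prefixes have effects within distance $R_1$ of the segment $[0,w]$.

*Proof.* See Appendix B. ∎

For an integer $H$, let $B_H$ be the set of *bad* points. These are the integer points of $A$ at which some curved factor vanishes, or at which two distinct wall forms both have absolute value at most $2H$.

Put $n=\dim A$ and $\eta=1/(d+1)$. Parametrise $A$ by $n$ of the coordinates and apply Lemma 6.1. The points of the second kind lie in boundedly many affine spaces of dimension $n-2$. Hence, with an effective constant,
$$\text{every cube of side }s\ge1\text{ contains }O(s^{\,n-1-\eta})\text{ points of }B_H.\tag{3}$$

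The next lemma takes the guards into account.

**Lemma 6.3.** There are effective $R$ and $H_0$ such that the following holds for every $H\ge H_0$. Let $a\in A\cap\mathbb Z^d$ and $b\in a+\Lambda$, and assume that:

1. $b-a\in C_{2\varepsilon}$ and $|b-a|>H$;
2. $a$ lies on no wall, and $|\ell(a)|,|\ell(b)|>H$ for every wall form $\ell$;
3. $\ell(a)\in\chi$ for every free form, and $\ell(a),\ell(b)>0$ for every bounded form;
4. no point of $B_H\cap(a+\Lambda)$ is within distance $R$ of $[a,b]$.

Then there is a run from $(q_{\rm in},a)$ to $(q_{\rm in},b)$.

*Proof.* Let $\Gamma\ge1$ bound the norms of the wall forms and facet forms, and let $K$ bound all the $K_\ell$. Choose $\rho$ such that every point of $V$ is within distance $\rho$ of $\Lambda$. For each free form, Lemma 4.2 gives two $\ell$-runs from $q_{\rm in}$ to $q_{\rm in}$ in its class, one in each direction, whose end values exceed $K+\Gamma R_1$ in absolute value. Call them *crossings*.

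There is an effective $R_2$ with the following property. If $c\in a+V$ and $\ell(c)=0$, then for either crossing of $\ell$ there is a point $z\in a+\Lambda$ such that $\ell(z)$ is its initial value, and the crossing, laid out from $z$, stays within $R_2$ of $c$. To find $z$, round $c$ to $a+\Lambda$ and add a bounded multiple of a fixed vector of $\Lambda$ whose image generates $\ell(\Lambda)$.

Put $R=R_1+R_2+\rho$. Choose $H_0$ so that
$$H_0>K+\Gamma R,\qquad H_0/\Gamma\ge R_1+2R_2(1+\Gamma/\varepsilon).$$
By assumption 4 and rounding, there is no point of $[a,b]$ at which two wall forms both have absolute value at most $H$.

Let $c_1,\dots,c_k$ be the points of $[a,b]$, in order, at which some wall form vanishes. The form $\ell_i$ that vanishes at $c_i$ is unique, and it is free by assumption 3. Put $c_0=a$ and $c_{k+1}=b$. Consecutive points are at least $H/\Gamma$ apart.

Near $c_i$, lay out the crossing of $\ell_i$ in the appropriate direction, from a point $z_i$ to a point $z_i'$. Put $z'_0=a$ and $z_{k+1}=b$. The vector $z_{i+1}-z'_i$ differs from $c_{i+1}-c_i\in C_{2\varepsilon}$ by at most $2R_2$. By the choice of $H_0$, it lies in $C_\varepsilon$ and has norm at least $R_1$. Join $z'_i$ to $z_{i+1}$ using Lemma 6.2.

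We check that no factor of a guard vanishes where that guard is evaluated.

- The whole path stays within $R$ of $[a,b]$, so no curved factor vanishes.
- A wall invariant under $V$ misses $a$, and hence misses all of $a+\Lambda$.
- At both $z'_i$ and $z_{i+1}$, every wall form has the sign that it has on the open segment $(c_i,c_{i+1})$, and its absolute value exceeds $K+\Gamma R_1$. So its absolute value exceeds $K$ along the path joining them.
- During the crossing at $c_i$, every wall form other than $\ell_i$ has absolute value above $H-\Gamma R_2>K$. No factor in the class of $\ell_i$ vanishes, because the crossing is an $\ell_i$-run.

Hence the path is a run. ∎

It remains to find segments that satisfy these assumptions in all components at once. We choose them at random.

**Proposition 6.4.** Given a regular scheme, one can effectively find, for each component, a polynomial $f\not\equiv0$ on its ambient space such that the following holds. If every component is $f$-pumpable for its own $f$, the scheme has a solution. In particular, every perfect scheme has a solution.

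*Proof.* Let $J$ be the number of components, and write $\Phi=\varphi_0+\mathbb Nv_1+\dots+\mathbb Nv_k$. For integers $\kappa$ and $M$ to be chosen, draw integers $u_1,\dots,u_k$ independently and uniformly from $[\kappa M,\kappa M+M)$, and put
$$\varphi=\varphi_0+2\sum_iu_iv_i .$$
We show that $\varphi$ is a solution with positive probability when $M$ is large.

Call an event *negligible* if its probability tends to $0$ as $M\to\infty$. By (F2), the vanishing of a fixed non-zero polynomial in the random variables is negligible. Over the reals, $u\mapsto\varphi$ maps onto the affine hull of $\Phi$. So $g(\varphi)=0$ is negligible by (S1).

For a component with $V=0$ take $f=1$. Here $x=y$, and by (2) the path $\pi'$ fires from $x$ outside a negligible event. From now on, consider a component with $\nu=\dim V\ge1$.

*Step 1: constants.* Let $\xi_i$ and $e_i$ be the images of $v_i$ under the linear parts of $x$ and of $y-x$. Then $e_i\in\Lambda$, and (1) gives $\mu(e_i)\ge0$ for every facet form. By (S3), the vector $e=\sum_ie_i$ has $\mu(e)>0$ for every facet form. Choose $\varepsilon$ so that $\mu(e)>2\varepsilon|e|$ for all of them, and take $R$ and $H_0$ from Lemma 6.3.

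Call a bounded form *pinned* if it is constant on $E^-$. Choose $H\ge H_0$ exceeding all the numbers $|\theta|$ and the absolute values of the pinned forms on $E^-$.

Choose a basis $\lambda_1,\dots,\lambda_\nu$ of $V$ inside $\Lambda$. If some vector of $V$ makes all pinned forms positive, choose every $\lambda_i$ with this property. This is possible because such vectors form an open cone.

*Step 2: a random midpoint.* For now, let $\pi$ be any cycle at $q_{\rm in}$ and $\pi'$ any path from $q_{\rm in}$ to $q_{\rm out}$. The number $M$ will be large in terms of these paths, but no other constant will depend on them.

Draw further independent integers $w_1,\dots,w_\nu$ uniformly from $[M,2M)$. With $x=x(\varphi)$ and $y=y(\varphi)$, put
$$a=x+\delta_\pi,\qquad m=x+\sum_iu_ie_i+\sum_iw_i\lambda_i,\qquad b=y-\delta_{\pi'} .$$
These points lie in $x+\Lambda$. Let $c_1=1+\sum|e_i|+2\sum|\lambda_i|$. For large $M$, both $m-a$ and $b-m$ are within $c_1M$ of $\kappa Me$.

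Choose one $\kappa$ for all components, so large that this forces $m-a,\ b-m\in C_{2\varepsilon}$, and that $\kappa>c_1\|\ell\|$ for every wall form. Both differences have norm at most $c_2M$, where $c_2=\kappa|e|+c_1$.

*Step 3: bad points far from the ends.* For $0\le s\le M$ put $z_s=a+\frac sM(m-a)$. A point within $R$ of $[a,m]$ is within $R+c_2$ of some $z_s$ with $s$ an integer. We claim that
$$\Pr[\,z_s\text{ is within }R+c_2\text{ of }B_H\,]\le c_3\,s^{-1-\eta}\qquad(1\le s\le M),\tag{4}$$
where $c_3$ is effective and independent of $M$, $\pi$ and $\pi'$.

Up to an additive term that is not random,
$$z_s=\sum_iu_i\Bigl(2\xi_i+\frac sMe_i\Bigr)+\frac sM\sum_iw_i\lambda_i .$$
Partition the range of each $u_i$ into intervals with between $s$ and $2s$ elements, and condition on the intervals that contain the $u_i$. Then $z_s$ lies in a fixed cube of side $O(s)$. By (3), only $O(s^{n-1-\eta})$ bad points can be close to it.

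Fix one such point $z$. By (S2), some $n-\nu$ of the $\xi_i$ are linearly independent modulo $V$. Given the other $u_i$, the condition $|z_s-z|\le R+c_2$, read modulo $V$, leaves $O(1)$ choices for these $n-\nu$ variables. This has probability $O(s^{\nu-n})$. Given all the $u_i$, the same condition confines $(w_1,\dots,w_\nu)$ to a cube of side $O(M/s)$. This has probability $O(s^{-\nu})$.

So $z_s$ is close to $z$ with probability $O(s^{-n})$. Summing over $z$ proves (4). The same proof applies to the points $b+\frac sM(m-b)$, and we take $c_3$ large enough for both segments.

The series in (4) converges. Choose $S\ge1$ with $\sum_{s\ge S}c_3s^{-1-\eta}\le1/(4J)$, and put $R_3=R+c_2S$. With probability at least $1-1/(2J)$, every bad point within $R$ of $[a,m]\cup[m,b]$ is within $R_3$ of $a$ or of $b$.

*Step 4: the polynomial.* Define
$$P=\prod_tp_t\cdot\prod_\ell\ \prod_{|h|\le2H}(\ell-h),\qquad f(x)=\prod_{\lambda\in\Lambda,\ |\lambda|\le R_3}P(x+\lambda),$$
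where $\ell$ ranges over the wall forms and $h$ over the integers. Then $f\not\equiv0$ on $A$. The polynomial $P$ vanishes on all walls and on $B_H$.

Assume the component is $f$-pumpable, and let $\pi,\pi'$ be as in (2). Outside a negligible event,
$$p_\pi(x)f(a)\neq0,\qquad p_{\pi'}(b)f(b)\neq0,\qquad P(m)\neq0,\qquad|m-a|,\,|b-m|>H.\tag{5}$$
The first two statements follow from (2). The third holds because $(u,w)\mapsto m$ maps onto $A$ over the reals, by (S2). For each $u$, the last fails for only boundedly many $w$.

Given (5), $\pi$ fires from $x$ to $a$, and $\pi'$ fires from $b$ to $y$. Moreover, no bad point of $x+\Lambda$ is within $R_3$ of $a$ or of $b$.

*Step 5: signs.* Let $\ell$ be a bounded form, and assume (5). Since $\ell(x),\ell(y)\ge\theta$ and the two paths fire, we have $\ell(a),\ell(b)\ge\theta$. Their absolute values exceed $2H$, so $\ell(a),\ell(b)>2H$.

In particular $\ell(\delta_\pi)>0$ for every pinned form. So the basis of Step 1 was chosen with all pinned forms positive on it. Now
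$$m=x(\varphi_0)+\sum_iu_i\bigl(\xi_i+(\xi_i+e_i)\bigr)+\sum_iw_i\lambda_i .$$
Both $\ell(\xi_i)$ and $\ell(\xi_i+e_i)$ are non-negative, because $\ell(x)$ and $\ell(y)$ are bounded below on $\Phi$. If $\ell$ is pinned, the last sum contributes at least $M$ to $\ell(m)$. Otherwise some $\ell(\xi_i)\ge1$, and the two sums together contribute at least $(\kappa-c_1\|\ell\|)M$. In both cases $\ell(m)>0$ for large $M$.

*Conclusion.* Except with probability $1/(2J)+o(1)$, both $(a,m)$ and $(m,b)$ satisfy the assumptions of Lemma 6.3. We then have a run
$$(q_{\rm in},x)\to^*(q_{\rm in},a)\to^*(q_{\rm in},m)\to^*(q_{\rm in},b)\to^*(q_{\rm out},y).$$
Summing over the components, $\varphi$ is a solution with probability at least $1/2-o(1)$. ∎

## 7. Reachability and invariants

We number the states, so that configurations are vectors in $\mathbb Z^{d+1}$.

**Theorem 7.1.** Given a guarded system and Presburger sets $X$ and $Y$ of configurations, it is decidable whether there is a run from $X$ to $Y$. The problem is Ackermann-complete, and it is primitive recursive in every fixed dimension. Reachability in the guarded P/T calculus is also Ackermann-complete.

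*Proof.* Split $X\times Y$ into linear sets on which both states are constant. Regard each as a scheme with $g=1$ and no components, and apply Lemma 4.5 with $A=\mathbb R^d$. This gives finitely many schemes whose solutions project exactly to the pairs in $X\times Y$ joined by a run.

Process each scheme as follows.

1. If it is not regular, refine it by Lemma 5.2.
2. If it is regular, compute the polynomials of Proposition 6.4 and test pumpability by Lemma 5.4.
3. If all tests succeed, accept. Otherwise refine it by Lemma 5.4.

Reject when no scheme is left. Acceptance is correct by Proposition 6.4. Rejection is correct because refinements preserve solutions.

The numbers of components of each rank form a vector in $\mathbb N^{4d+2}$, which decreases lexicographically along every branch. So the tree of refinements is finite.

Each step takes time bounded by one fixed primitive recursive function $F$ of the size of the current scheme. A branch is therefore an $F$-controlled decreasing sequence of ordinals below $\omega^{4d+2}$. By the length function theorem [Sch14], its length and the sizes along it are bounded by the Hardy function $F^{\omega^{4d+2}}$ applied to the initial size. This bound is primitive recursive for fixed $d$ and Ackermannian in general [Sch16], exactly as in [LS19].

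The upper bound for the calculus follows from Proposition 3.4. Both models include Petri nets, by Example 3.3 and by [BMMS13] respectively, and Petri net reachability is Ackermann-hard [CO21, Ler21]. ∎

For invariants we use the fact that the conditions of Definition 5.1 depend on $\Phi$ only through its affine hull.

**Lemma 7.2.** Consider two perfect schemes with linear sets $\Phi,\Phi'$, and integer affine maps $o,o'$ from their spaces to a common space. Suppose that $o(\Phi)\cap o'(\Phi')$ contains a linear set $L$ with the same affine hull as both $o(\Phi)$ and $o'(\Phi')$. Then there are solutions $\varphi,\varphi'$ with $o(\varphi)=o'(\varphi')$.

*Proof.* Let $v_1,\dots,v_k$ and $v'_1,\dots,v'_{k'}$ be the periods of $\Phi$ and $\Phi'$. Let $o_i$ and $o'_i$ be their images under the linear parts of $o$ and $o'$.

The cone generated by the periods of $L$ lies in the cone of the $o_i$ and in the cone of the $o'_i$. All three cones span the same space. A rational vector in the relative interior of the first is therefore a strictly positive rational combination of the $o_i$, and also of the $o'_i$.

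Hence the finitely generated monoid
$$\mathcal M=\Bigl\{(u,u')\in\mathbb N^k\times\mathbb N^{k'}:\sum u_io_i=\sum u'_io'_i\Bigr\}$$
has an element with all coordinates positive. It follows that $\mathcal M$ spans the space of all real solutions of its defining equation. That space projects onto $\mathbb R^k$ and onto $\mathbb R^{k'}$.

Choose $(\psi,\psi')\in\Phi\times\Phi'$ with $o(\psi)=o'(\psi')$, and put
$$\Psi=\Bigl\{\bigl(\psi+\textstyle\sum u_iv_i,\ \psi'+\sum u'_iv'_i\bigr):(u,u')\in\mathcal M\Bigr\}.$$
This is a linear subset of $\Phi\times\Phi'$ on which $o=o'$. Its two projections have the same affine hulls as $\Phi$ and $\Phi'$. So the scheme with linear set $\Psi$, polynomial $gg'$ and the components of both schemes is perfect. It has a solution by Proposition 6.4. ∎

**Theorem 7.3.** Let $X$ and $Y$ be Presburger sets of configurations of a guarded system, with no run from $X$ to $Y$. Then some Presburger set contains $X$, is disjoint from $Y$, and is closed under all steps.

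*Proof.* The *dimension* of a Presburger set is the largest dimension of the affine hull of a linear subset, or $-1$ if the set is empty. By (F2), the dimension of a finite union is the maximum of the dimensions.

Let $D$ be the set of configurations outside $X\cup Y$. We use induction on $\dim D$. If $D$ is empty, then $X$ itself is closed under steps.

Otherwise, describe the pairs in $X\times D$ joined by a run by finitely many perfect schemes, using Corollary 5.5. Let $L_i\subseteq D$ be the projections of their linear sets to the target configuration. Put
$$D_1=\bigcup_iL_i,\qquad Y_1=Y\cup(D\setminus D_1).$$
There is no run from $X$ to $Y_1$.

Next describe the pairs in $D_1\times Y_1$ joined by a run by perfect schemes. Let $L'_j\subseteq D_1$ be the projections of their linear sets to the source configuration. Put
$$D_2=\bigcup_jL'_j,\qquad X_1=X\cup(D_1\setminus D_2).$$
There is no run from $X_1$ to $Y_1$. The configurations outside $X_1\cup Y_1$ form the set $D_2=\bigcup_{i,j}L_i\cap L'_j$.

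Suppose that $\dim D_2=\dim D$. Then some $L_i\cap L'_j$ contains a linear set with the same affine hull as both $L_i$ and $L'_j$. By Lemma 7.2, some configuration is reachable from $X$ and can reach $Y_1$, which is impossible. So $\dim D_2<\dim D$, and the induction hypothesis applies to $X_1\supseteq X$ and $Y_1\supseteq Y$. ∎

Such an invariant $I$ can be checked. For each transition $t$, the vectors at which $t$ would lead out of $I$, if its guard were ignored, form a Presburger set. One verifies that $p_t$ vanishes on the affine hull of each linear piece of that set. Enumerating runs and invariants in parallel thus gives a second decision procedure.

**Corollary 7.4.** Given a polynomial $p\in\mathbb Z[x_1,\dots,x_d]$, a finite set of steps in $\mathbb Z^d$ and points $a,b\in\mathbb Z^d$, it is decidable whether some walk from $a$ to $b$ visits no zero of $p$. If there is none, then finitely many affine spaces contained in the zero set of $p$ already meet every walk from $a$ to $b$.

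*Proof.* If $p(b)=0$, the space $\{b\}$ suffices. Otherwise apply Theorems 7.1 and 7.3 to the one-state system in which every step has guard $p$.

Suppose $b$ is unreachable, and let $I$ be the invariant. Every walk from $a$ to $b$ visits the Presburger set of points of $I$ from which some step leads out of $I$. The polynomial $p$ vanishes on this set, and by (F2) it vanishes on the affine hulls of its linear pieces. ∎

## 8. Related work

**Algebras of nets.** The P/T calculus and its correspondence with nets with boundaries are from [BMMS13]. Nets with boundaries were used for compositional reachability checking in [RSS14], and an equational theory of the stateless connectors was given in [BHPSZ19]. The connectors in those works stay within Petri nets. Guarded stores go beyond them while remaining freely composable.

**Extensions of Petri nets.** Reachability is decidable with nested zero tests [Rei08, GCL25], with a pushdown stack [GKM26] and with branching [BLS26]. Integer counters without tests are studied in [BCG+26]. For classes of affine updates, essentially everything beyond permuting the counters is undecidable [BR20]. In all these models a single step is defined in linear arithmetic. Theorems 7.1 and 7.3 extend the upper bound of [LS19] and the invariant theorem of [Ler10] to steps that are neither monotone nor Presburger definable. We know of no earlier such result for polynomial guards.

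**Disequality tests.** Tests of a non-negative counter against a constant have been studied in dimension one [ACPSW20, CLSW24]. The first of these papers lists reachability in higher dimensions as open. That question is a special case of Theorem 7.1, but it also has a direct reduction to Petri nets: for $x\ge0$, the test $x\neq c$ means that $x>c$ or $x\not\equiv c\pmod{c+1}$. This device depends on the forbidden set being finite, and it does not apply even to $x\neq y$.

**Polynomial programs.** Müller-Olm and Seidl [MS04] decide whether a polynomial identity holds at a control point of a program with polynomial disequality guards. This gives reachability of a control state, and our sets $W_q$ are weakest preconditions in their sense. The targets in that approach are Zariski open. Reaching one given configuration is a different problem, which contains Petri net reachability.

## 9. Conclusions

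Connectors may test the contents of their buffers by arbitrary polynomial disequalities, and reachability remains decidable in the same complexity class as for Petri nets. The reason is geometric: whenever the guards prevent a target from being reached, finitely many affine pieces of their zero sets are responsible. No Diophantine equation ever has to be solved.

We have treated the strong semantics of the calculus only. Three questions remain: i) whether guarded stores keep reachability decidable under the banking semantics of [BMMS13]; ii) whether guards may also depend on the numbers of tokens that flow in a step; and iii) whether polynomial disequalities can be combined with nested zero tests or with a stack.

## Appendix A. Proofs from Section 5 (Refining schemes)

**Proof of Lemma 5.3.** Let $D$ bound the degrees of the guards, and put $D_k=1+\deg f+kD$. By (F3), the sets $W^k_q$ together have at most $|Q|D_k^d$ irreducible components. It therefore suffices to bound $k$.

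Say that an irreducible component $Z$ of $W^k_q$ *dies at time $k$* if $Z\not\subseteq W^{k+1}_q$. Suppose this happens with $k\ge1$. Then the polynomial of some path $t\pi$ of length $k+1$ does not vanish identically on $Z$. Let $q'$ be the target of $t$.

Since $p_t\not\equiv0$ on the irreducible set $Z$, we have $Z+\delta_t\subseteq W^{k-1}_{q'}$. The path $\pi$ shows that $Z+\delta_t\not\subseteq W^k_{q'}$. So some irreducible component of dimension at least $\dim Z$ dies at time $k-1$.

The largest dimension of a dying component is thus non-increasing in time. Once nothing dies, nothing dies later. Divide time into at most $d+1$ phases on which this largest dimension has a constant value $j$.

A new irreducible component is a proper subset of a dying one. During the phase with value $j$, new components therefore have dimension below $j$, and the number of components of dimension $j$ strictly decreases at every step. A phase that starts at time $k$ lasts at most $|Q|D_k^d$ steps. Iterating $k\mapsto k+|Q|D_k^d$ from $0$, a total of $d+1$ times, gives the required bound. ∎

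## Appendix B. Proofs from Section 6 (Translating schemes to runs)

**Proof of Lemma 6.1.** Let $U=\{\delta\in\mathbb Q^n:p(x+\delta)=p(x)\}$. This is a vector space, since a polynomial identity that holds for all integer multiples of $\delta$ holds for all its multiples.

If $\dim U\ge n-1$, then $p$ is an irreducible polynomial of degree at least two in a single rational linear form, and it has no rational zero. So assume $\dim U\le n-2$.

Put $r=s^{1/(n+1)}$ and $m=\lceil s/r\rceil$. Cut the cube into $m^n$ equal closed cells, each of side at most $r$. We first show that only $O(m^{n-1})$ cells meet the real zero set of $p$. In each such cell, choose a face of least dimension that meets the zero set.

- By (F2), at most $D(m+1)^{n-1}$ of the chosen faces are vertices.
- Any other chosen face contains, in its relative interior, an entire connected component of the zero set of $p$ in the affine space that it spans. There are at most $2^n(m+1)^{n-1}$ such spaces, and each has $O(1)$ connected components by (F4).

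A face belongs to at most $2^n$ cells, so the bound follows.

Call an integer zero $x$ *paired* if $x+\delta$ is also a zero for some $\delta\in\mathbb Z^n\setminus U$ with $|\delta|\le r$. The unpaired zeros of a cell lie in one coset of $U$, so there are at most $(r+1)^{n-2}$ of them. The cube therefore contains $O(m^{n-1}r^{n-2})=O(s^{n-1}/r)$ unpaired zeros.

For $\delta\notin U$, the polynomials $p(x)$ and $p(x+\delta)$ are irreducible, distinct, and have the same part of top degree. So they are coprime. Their common complex zeros form a set of dimension at most $n-2$ and degree at most $D^2$.

An algebraic set of dimension at most $j$ and degree $D'$ has at most $D'(s+1)^j$ integer points in the cube. To see this, slice each irreducible component of positive dimension along a coordinate that is non-constant on it, and use (F3) and induction on $j$.

There are $O(r^n)$ choices of $\delta$, so the cube contains $O(r^ns^{n-2})$ paired zeros. Both counts are $O(s^{\,n-1-1/(n+1)})$, and all constants are explicit in $n$ and $D$. ∎

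**Proof of Lemma 6.2.** Let $a_1,\dots,a_k$ be the effects of the simple cycles. Let $a_0$ be the effect of a cycle at $q_{\rm in}$ that visits every state. Then every vector of $a_0+\sum_i\mathbb Na_i$ is the effect of a cycle at $q_{\rm in}$.

The set $\Lambda\cap\sum_i[0,1)a_i$ is finite. Choose $c\in\mathbb N$ such that each of its elements is an integer combination of $a_1,\dots,a_k$ with coefficients at least $-c$. Put $a^*=a_0+c\sum_{i\geq 1}a_i$.

Suppose that $w'\in\Lambda$ and $w'-a^*\in C$. Write $w'-a^*$ as a non-negative real combination of $a_1,\dots,a_k$, and separate the integer and fractional parts of the coefficients. This shows that $w'\in a_0+\sum_i\mathbb Na_i$. So $w'$ is the effect of a cycle at $q_{\rm in}$, which can be found effectively.

Choose $\rho$ such that every point of $V$ is within $\rho$ of $\Lambda$. Choose $L\ge1$ with $\varepsilon L\ge\|\mu\|(2\rho+|a^*|)$ for every facet form $\mu$.

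Let $w\in\Lambda\cap C_\varepsilon$ with $|w|\ge L$. Divide $[0,w]$ into equal parts of length between $L$ and $2L$, and round the interior division points to $\Lambda$. Each difference $w'$ of consecutive points satisfies $|w'|\le2L+2\rho$, and $\mu(w'-a^*)\ge0$ for every facet form. So each is the effect of a cycle at $q_{\rm in}$.

Only finitely many differences can occur. Fix one cycle for each, and let $R'$ bound the norms of the effects of their prefixes. The concatenation of the cycles has effect $w$ and stays within $\rho+R'$ of $[0,w]$. Take $R_1=\max(L,\rho+R')$. ∎
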